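# A short proof of the detection threshold for thick clusters in a network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of deciding whether a network of sensors with standard normal readings contains a cluster with elevated mean. Arias-Castro, Candès and Durand showed that, for clusters cut out by bi-Lipschitz images of a ball, a scan statistic attains the same detection threshold as for exact balls. We give a short, self-contained proof, with the same statistic, constant and remainder term. It consists of a one-line recursion counting pixelated shapes, followed by a union bound. In dimension two or more, on lattice-like networks, we obtain the theorem exactly as published. In general we add two side conditions, and we show by counterexample that the published statement is false without either of them.

## 1. Introduction

A search for an anomalous region in a network has to range over locations and over shapes. Theorem 1 of Arias-Castro, Candès and Durand [1] says that, for regions that are not elongated, only the search over locations matters to first order. Our purpose is to derive this from an elementary observation: when a shape is drawn on finer and finer grids, new information is needed only in the pixels that meet its boundary.

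### 1.1. Mathematical framework

We use the model of [1]. Independent variables $X_v$ are observed on a set $\mathbb V_m$ of $m$ nodes. Under $\mathrm H_0^m$ they are standard normal. A cluster is a nonempty set $K\subset\mathbb V_m$, and it comes with a signal strength $\Lambda_K>0$. Under $\mathrm H_{1,K}^m$ the means on $K$ are raised to $\Lambda_K|K|^{-1/2}$.

Given a class $\mathcal K_m$ of clusters, $\mathrm H_1^m$ is the union of these alternatives, and $\underline\Lambda_m=\min_{K\in\mathcal K_m}\Lambda_K$. The risk of a test $T$ is
$$\mathbb P_0(T=1)+\max_{K\in\mathcal K_m}\mathbb P_K(T=0).$$
A sequence of tests *asymptotically separates* the hypotheses if its risk tends to 0. The hypotheses are *asymptotically inseparable* if the smallest achievable risk tends to 1.

### 1.2. The scan statistic

Put $Z_K=|K|^{-1/2}\sum_{v\in K}X_v$, and define the metric $\delta$ by
$$\delta(K,K')^2=2-\frac{2|K\cap K'|}{\sqrt{|K||K'|}}\le\frac{|K\triangle K'|}{\sqrt{|K||K'|}}.\tag{1.1}$$
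The inequality follows from $2\sqrt{|K||K'|}\le|K|+|K'|$. Each $Z_{K'}$ is standard normal under the null, while
$$Z_{K'}\sim\mathcal N\bigl(\Lambda_K(1-\delta(K,K')^2/2),\,1\bigr)\quad\text{under }\mathrm H_{1,K}^m.\tag{1.2}$$
An $\varepsilon$-net is a subset of $\mathcal K_m$ that comes within $\delta$-distance $\varepsilon$ of every member. An *$\varepsilon$-scan statistic* is the maximum of $Z_K$ over an $\varepsilon$-net of smallest cardinality.

### 1.3. Existing theoretical results

Scanning over a net, with dyadic approximations of the shapes, goes back to Arias-Castro, Donoho and Huo [2]. Scale-dependent thresholds come from Dümbgen and Spokoiny [5] and Walther [12]. Finer results are now known for rectangles [4, 11] and for classes of finite VC dimension [8]. These do not cover bi-Lipschitz shapes, which can shatter arbitrarily large sets when $d\ge2$.

The only proof of the thick-cluster theorem that we know of is in the supplement to [1]. As described in [1], it rests on a section of general bounds for $\varepsilon$-scans and a section of volume and node-count estimates. We have not been able to consult the supplement itself, and we use nothing from it.

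Our counting device is borrowed from other fields. Coloring dyadic cubes black, white and gray is the quadtree of image processing [9], whose size Hunter and Steiglitz [6] bounded in terms of the perimeter. Scott and Nowak [10] use such trees in classification, for sets whose boundary meets few cubes.

### 1.4. New theoretical results

We show that this device yields the whole theorem. The proof needs no entropy bound for a function class, no comparison between $\delta$ and a distance on maps, no volumes of tubular neighborhoods and no chaining. Its only nonelementary ingredient is invariance of domain, which shows that a bi-Lipschitz image of a ball is open.

The count also explains the hypothesis of the theorem. Write the detection threshold as $\sqrt{2L}$. Approximating the maps themselves to relative accuracy $\varepsilon^2$ has an entropy cost of order $\varepsilon^{-2d}$ [7]. Counting boundary pixels costs only $\varepsilon^{2-2d}$ when $d\ge2$. The remainder term in the theorem can absorb a cost of $o(\varepsilon^2L)$, and $\varepsilon^{2-2d}=o(\varepsilon^2L)$ is exactly the condition on $\varepsilon$ in [1].

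We also identify two regimes in which the statement in [1] fails. One concerns the remainder term in dimension one. The other concerns networks that are very uneven at scales close to that of the smallest clusters.

### 1.5. Structure of the paper

Section 2 states the results and Section 3 discusses extensions. Appendix A is the complete proof of the theorem. Appendix B proves the complementary results, none of which is needed for Appendix A.

### 1.6. Notation

Limits are taken as $m\to\infty$, and the index $m$ is dropped in proofs. We write $B(x,r)$ for an open Euclidean ball, $\Phi$ for the standard normal distribution function, and $\vee,\wedge$ for maximum and minimum. The letter $C$ stands for a positive constant that may vary from line to line. Constants depend only on the fixed data of the problem: $d$, $\kappa$, $\Omega$ and the constant in (2.1).

## 2. Thick clusters in Euclidean space

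Let $\Omega\subset\mathbb R^d$ be compact with nonempty interior, and let $\mathbb V_m\subset\Omega$. As in [1], we assume that for some sequence $r_m^*\to0$,
$$C^{-1}mr^d\le|B(x,r)\cap\mathbb V_m|\le Cmr^d\qquad\text{for all }x\in\Omega,\ r\in[r_m^*,1].\tag{2.1}$$
For the regular lattice one may take $r_m^*\asymp m^{-1/d}$.

Fix $\kappa\ge1$. Let $\mathcal F(\kappa)$ consist of the maps $f:B(0,1)\subset\mathbb R^d\to\Omega$ whose Lipschitz constant $\lambda_f\in(0,\infty)$ satisfies
$$\kappa^{-1}\lambda_f\|x-y\|\le\|f(x)-f(y)\|\le\lambda_f\|x-y\|.$$
Put $K_f=\operatorname{im}(f)\cap\mathbb V_m$ and
$$\mathcal K_m(\lambda)=\{K_f\ne\varnothing: f\in\mathcal F(\kappa),\ \lambda_f\ge\lambda\}.$$

### 2.1. The detection threshold

The benchmark is the lower bound for balls, Proposition 1 of [1], which we record in a quantitative form.

**Proposition 1.** *Let $r_m^*\le\lambda_m\to0$. Suppose that, for every ball $B(x,\lambda_m)\subset\Omega$, the cluster $B(x,\lambda_m)\cap\mathbb V_m$ belongs to $\mathcal K_m$ and has strength at most $\Lambda_m$. Then every test has risk at least*
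$$\Phi\bigl(\sqrt{2d\log(1/\lambda_m)}-\Lambda_m\bigr)-o(1).$$

The main result is the matching upper bound, Theorem 1 of [1].

**Theorem 1.** *There is a constant $c_0>0$ with the following property. Consider either of two settings:*

*(i) $r_m^*\le\lambda_m\to0$, $\ \mathcal K_m=\mathcal K_m(\lambda_m)$ and $L_m=d\log(1/\lambda_m)$;*

*(ii) $r_m^*\asymp m^{-1/d}$, $\ \mathcal K_m=\mathcal K_m(0)$ and $L_m=\log m$.*

*Let*
$$\varepsilon_m\to0,\qquad\varepsilon_m^{2d}L_m\to\infty,\qquad\eta_m=\varepsilon_m^2\sqrt{2L_m}.\tag{2.2}$$
*Assume that*
$$\eta_m\to\infty,\tag{2.3}$$
*which is automatic if $d\ge2$. In setting (i), assume also that for large $m$*
$$r_m^*\le c_0\,\varepsilon_m^2\bigl(\lambda_m\vee(L_m/m)^{1/d}\bigr),\tag{2.4}$$
*which is automatic if $r_m^*\asymp m^{-1/d}$.*

*Then the test that rejects when the $\varepsilon_m$-scan statistic exceeds $\sqrt{2L_m}+\eta_m/4$ asymptotically separates $\mathrm H_0^m$ and $\mathrm H_1^m$ whenever*
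$$\underline\Lambda_m\ge\sqrt{2L_m}+\eta_m.$$
*The same holds for every subclass of $\mathcal K_m$.*

As in Corollary 1 of [1], using one threshold per scale adapts the test to the size of the cluster.

**Corollary 1.** *Let $r_m^*\le\lambda_m\to0$, and let $\mathcal K_m$ consist of the clusters $K_f$ with $f\in\mathcal F(\kappa)$ and $r_m^*\le\lambda_f\le\lambda_m$. If $\Lambda_K\le\sqrt{2\log(m/|K|)}-\omega_m$ for all $K$, where $\omega_m\to\infty$, the hypotheses are asymptotically inseparable.*

*Conversely, suppose that $r_m^*\asymp m^{-1/d}$. Let $\varepsilon(\ell)\to0$ with $\varepsilon(\ell)^{2(d\vee2)}\ell\to\infty$ as $\ell\to\infty$. Let $T_\ell$ be an $\varepsilon(\ell)$-scan statistic for the subclass with $2^{-\ell}\le\lambda_f<2^{1-\ell}$. A test based on the $T_\ell$ asymptotically separates the hypotheses if, for each $\ell$ and each $K$ in that subclass,*
$$\Lambda_K\ge(1+\varepsilon(\ell)^2)\sqrt{2\log(m/|K|)}.$$

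### 2.2. The two side conditions

Conditions (2.3) and (2.4) are absent from [1]. If either is omitted, the conclusion can fail for every test.

For (2.3), take all strengths equal to $\sqrt{2L_m}+\eta_m$. Proposition 1, applied with radius $r_m^*$ in setting (ii), bounds the risk below by $\Phi(-\eta_m)-o(1)$. So (2.3) is necessary on every network. It does not follow from (2.2) when $d=1$, since $\varepsilon_m=L_m^{-1/3}$ gives $\eta_m\to0$.

For (2.4), let $d\ge2$ and $\Omega=[0,1]^d$, and consider the layered lattice
$$\mathbb V_m=\{1/a,2/a,\dots,1\}^{d-1}\times\{1/b,2/b,\dots,1\},\qquad m=a^{d-1}b,\tag{2.5}$$
where $b$ divides $a$ and $b\to\infty$. Its cells have volume $1/m$ and diameter at most $\sqrt d/b$, so (2.1) holds with $r_m^*=2\sqrt d/b$.

**Proposition 2.** *For $d\ge2$ there are constants $\kappa_d$ and $C_d$ with the following property. Consider setting (i) on the lattice (2.5), with $r_m^*=2\sqrt d/b$ and $\kappa\ge\kappa_d$. If (2.2) holds and*
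$$r_m^*\ge C_d\,\varepsilon_m^2\bigl(\lambda_m\vee(L_m/m)^{1/d}\bigr),$$
*then there are strengths with $\underline\Lambda_m\ge\sqrt{2L_m}+\eta_m$ for which the hypotheses are asymptotically inseparable.*

For example, this applies with $a=b^2$, $\lambda_m=r_m^*$ and any $\varepsilon_m$ obeying (2.2). Thus, for $d\ge2$ and large $\kappa$, condition (2.4) is the weakest possible under (2.1) alone, apart from the value of $c_0$.

## 3. Discussion

### 3.1. Other networks

Besides the lattice, the example of a network given in [1] is a random sample. There, (2.4) can be dropped. It can almost be dropped on the line.

**Proposition 3.** *Theorem 1(i) holds without (2.4) in each of these cases:*

*(a) The nodes are drawn independently from a fixed bounded density on $\Omega$, and (2.1) holds with probability tending to one for some $r_m^*\asymp(\log m/m)^{1/d}$. The conclusion is then that the risk, given the nodes, tends to 0 in probability.*

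*(b) $d=1$ and $\lambda_m\ge\kappa r_m^*$.*

### 3.2. Other shapes

Appendix A uses two properties of a shape of size $\lambda$. It lies between concentric balls of radii $\lambda/\kappa$ and $\lambda$. For each $k\ge0$, its boundary is covered by $C2^{k(d-1)}$ sets of diameter at most $\lambda2^{-k}$. The theorem therefore holds for any class of subsets of $\Omega$ with these properties, including shapes with holes or several components.

### 3.3. Open theoretical problems

On the planar lattice, Theorem 1 allows $\eta_m$ to diverge arbitrarily slowly, which is optimal by Proposition 1. For $d\ge3$ it requires $\eta_m/L_m^{1/2-1/d}\to\infty$. We do not know the smallest remainder that an arbitrary test can achieve in those dimensions.

## Appendix A. Technical arguments for Theorem 1

### A.1. Counting pictures

Let $f\in\mathcal F(\kappa)$ and $A=\operatorname{im}(f)$. Invariance of domain [3] states that a continuous injection from an open subset of $\mathbb R^d$ into $\mathbb R^d$ has open image, so $A$ is open. Extend $f$ to the closed ball by continuity. The image of the closed ball is compact, so $\partial A\subset f(S^{d-1})$, where $S^{d-1}$ is the unit sphere. In particular, $\partial A$ is at distance at least $\lambda_f/\kappa$ from $f(0)$. Since balls are connected,
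$$B(f(0),\lambda_f/\kappa)\subset A\subset B(f(0),\lambda_f).\tag{A.1}$$

The *scale* of $f$ is the number $s\in\{2^j:j\in\mathbb Z\}$ with $s\le\lambda_f<2s$. By (A.1) and (2.1), we have $s\le C$ and
$$|K_f|\ge ms^d/C\qquad\text{if }s\ge\kappa r^*.\tag{A.2}$$

Tile $\mathbb R^d$ by the half-open dyadic cubes of side $s2^{-k}$. Color a cube *black* if it lies in $A$, *white* if it misses $A$, and *gray* otherwise. Call this coloring the *$k$th picture* of $f$.

**Lemma A.1.** *For $k\ge0$, a $k$th picture has at most $C2^{k(d-1)}$ gray cubes. The number $P_k$ of distinct $k$th pictures of maps of scale $s$ satisfies*
$$P_k\le s^{-d}\exp\bigl(Ck+C2^{k(d-1)}\bigr).$$

*Proof.* A gray cube is connected, so it meets $\partial A\subset f(S^{d-1})$. Cover $S^{d-1}$ by $C2^{k(d-1)}$ subsets of diameter at most $2^{-k}$. The image of each has diameter at most $2s2^{-k}$, and so meets at most $3^d$ cubes. This proves the first claim.

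By (A.1), the 0th picture is white outside the block of $5^d$ cubes centered at the cube containing $f(0)$. At most $Cs^{-d}$ cubes of side $s$ meet $\Omega$, so $P_0\le Cs^{-d}$.

When the cubes are subdivided, the children of black cubes are black and those of white cubes are white. Only the $2^d$ children of each gray cube remain to be colored. Hence
$$P_{k+1}\le P_k\cdot3^{C2^{k(d-1)}}.$$
Iterate, using $\sum_{i<k}2^{i(d-1)}\le k+2^{k(d-1)}$. ∎

### A.2. From pictures to nets

An *$\varepsilon$-group* is a set of clusters of $\delta$-diameter at most $\varepsilon$. If $N$ such groups cover a class, then every subclass has an $\varepsilon$-net of size at most $N$: take one of its members from each group that it meets.

**Lemma A.2.** *There is a constant $C_1$ such that, for $\lambda>0$ and $0<\varepsilon\le1/2$, the class $\mathcal K_m(\lambda)$ is covered by $N$ $\varepsilon$-groups, where*
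$$\log N\le d\log(1/\lambda)+C\log(1/\varepsilon)+C(1+q)\varepsilon^{2-2d}.$$
*Here $q=0$ if $C_1r^*\le\varepsilon^2\lambda$, and $q=m(r^*)^d$ otherwise.*

*Proof.* Take $k$ with $2^k\ge\kappa$. Consider the clusters $K_f$ that share a given scale $s$ and a given $k$th picture. They can differ only on the nodes in gray cubes. Let $n$ be the number of these nodes.

A cube of side $h$ holds at most $Cm(h\vee r^*)^d$ nodes, by (2.1) applied to a ball around one of them (or trivially, if the radius needed exceeds 1). Therefore
$$n\le C2^{k(d-1)}\,m\,(s2^{-k}\vee r^*)^d.$$

*Case 1: $s2^{-k}\ge r^*$.* Then $n\le C2^{-k}ms^d$ and (A.2) applies. By (1.1), any two of our clusters satisfy $\delta^2\le C_22^{-k}$, with a constant $C_2\ge\kappa$ that does not depend on $k$. We now fix $k$, for all scales, by
$$C_2\varepsilon^{-2}\le2^k<2C_2\varepsilon^{-2}.$$
The clusters then form a single $\varepsilon$-group.

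*Case 2: $s2^{-k}<r^*$.* Then $n\le C\varepsilon^{2-2d}m(r^*)^d$. There are at most $2^n$ clusters, and we make each its own group.

Only scales $s>\lambda/2$ occur, and for these $s2^{-k}>\varepsilon^2\lambda/(4C_2)$. With $C_1=4C_2$, Case 2 is thus absent when $q=0$. So each picture contributes at most $\exp(Cq\varepsilon^{2-2d})$ groups. Multiply by the bound of Lemma A.1 and sum over scales, using $\sum_{s>\lambda/2}s^{-d}\le C\lambda^{-d}$. ∎

### A.3. Proof of Theorem 1

We first check that, for large $m$, the class is covered by $N$ $\varepsilon$-groups with
$$\log N\le(1+\varepsilon^2/4)L.\tag{A.3}$$
By (2.2), $\varepsilon^{2-2d}=o(\varepsilon^2L)$. By (2.3), $\log(1/\varepsilon)\le\varepsilon^{-2}=o(\varepsilon^2L)$.

In setting (i), take $c_0\le1/C_1$. Then (2.4) gives either $q=0$ or $q\le c_0^d\varepsilon^{2d}L$. Lemma A.2 yields
$$\log N\le L+(Cc_0^d+o(1))\varepsilon^2L,$$
and (A.3) follows if $c_0$ is small enough.

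In setting (ii), apply Lemma A.2 with $\lambda=r^*$, so that $q=O(1)$ and $d\log(1/\lambda)=L+O(1)$. A remaining cluster has $\lambda_f<r^*$, so it lies in $B(v,2r^*)$ for some node $v$. Such a ball holds $O(1)$ nodes. There are thus $O(m)=O(e^L)$ remaining clusters. Making each its own group gives (A.3) again.

Now let $t=(1+\varepsilon^2/4)\sqrt{2L}$ be the threshold of the test $T$. Under the null, a union bound shows that $T$ rejects with probability at most $Ne^{-t^2/2}$. Under $\mathrm H_{1,K}^m$, choose $K'$ in the net with $\delta(K,K')\le\varepsilon\le1/2$. By (1.2), $Z_{K'}$ has mean at least
$$(1-\varepsilon^2/2)(1+\varepsilon^2)\sqrt{2L}\ge(1+3\varepsilon^2/8)\sqrt{2L}=t+\eta/8.$$
Consequently,
$$\mathbb P_0(T=1)\le e^{-\varepsilon^2L/4},\qquad\max_K\mathbb P_K(T=0)\le\Phi(-\eta/8).\tag{A.4}$$
Both bounds tend to 0 by (2.3). ∎

## Appendix B. Technical arguments for the other results

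### B.1. A general lower bound

We use the standard truncated second moment method; compare [5].

**Lemma B.1.** *Let $Q_1,\dots,Q_M$ be laws whose likelihood ratios $W_j=dQ_j/d\mathbb P_0$ are independent under $\mathbb P_0$. For every test $T$ and every $\alpha>0$,*
$$\mathbb P_0(T=1)+\max_jQ_j(T=0)\ge\min_jQ_j(W_j\le\alpha M)-\sqrt\alpha.$$

*Proof.* Put $W=M^{-1}\sum_jW_j\mathbf 1\{W_j\le\alpha M\}$. Under $\mathbb P_0$, its mean is $p=M^{-1}\sum_jQ_j(W_j\le\alpha M)\le1$, and its variance is at most $M^{-2}\sum_j\alpha M\,\mathbb E_0W_j=\alpha$. The left-hand side is at least
$$\mathbb E_0[T+(1-T)W]\ge p-\mathbb E_0|W-p|\ge p-\sqrt\alpha.\qquad∎$$

### B.2. Proof of Proposition 1

Let $L=d\log(1/\lambda)$. The set $\Omega$ contains $M\ge e^L/C$ disjoint balls of radius $\lambda$, and each contains a node by (2.1). Let $Q_j$ be the corresponding alternatives. Take $\alpha=1/L$ and $t=\sqrt{2\log(\alpha M)}\ge\sqrt{2L}-o(1)$.

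If $Q_j$ has strength $\theta\le\Lambda_m$, then $\log W_j\sim\mathcal N(\theta^2/2,\theta^2)$ under $Q_j$. Hence
$$Q_j(W_j\le\alpha M)=\Phi\Bigl(\frac{t^2-\theta^2}{2\theta}\Bigr)\ge\Phi(t-\theta)\ge\Phi(t-\Lambda_m).$$
Apply Lemma B.1. ∎

### B.3. Proof of Corollary 1

For balls of radius $\lambda_m$, (2.1) gives $\log(m/|K|)=d\log(1/\lambda_m)+O(1)$. The first claim thus follows from Proposition 1.

For the second, put $L(\ell)=d\ell\log2$, and reject if $T_\ell>(1+\varepsilon(\ell)^2/4)\sqrt{2L(\ell)}$ for some $\ell$. Lemma A.2, with $\lambda=2^{-\ell}$ and $q=O(1)$, gives (A.3) for all large $\ell$, uniformly in $m$. The smallest $\ell$ that occurs tends to infinity with $m$.

By (A.4), the false alarm probability at level $\ell$ is at most $e^{-\sqrt\ell}$ for large $\ell$, so the sum over levels tends to 0. A cluster at level $\ell$ has $|K|\le Cm2^{-d\ell}$, whence $\sqrt{2\log(m/|K|)}\ge\sqrt{2L(\ell)}-o(1)$. As in (A.4), it is missed with probability at most $\Phi\bigl(-\varepsilon(\ell)^2\sqrt{2L(\ell)}/8+o(1)\bigr)$, which tends to 0 uniformly. ∎

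### B.4. Proof of Proposition 2

The idea is that a boundary running along a layer can select a random half of its nodes, which wastes part of the signal.

*The clusters.* Put $\rho=\lambda\vee(L/m)^{1/d}$. Since $\lambda\ge1/b\ge m^{-1/d}$, we have $\rho\le\lambda L^{1/d}\to0$. Choose a multiple $s$ of $1/b$ in $[4\rho,5\rho]$, and set $J=sb-1$ and $n=(sa-1)^{d-1}$. The cube $(0,s)^d$ contains a set $K_0$ of $nJ$ nodes. Its top face $(0,s)^{d-1}\times\{s\}$ contains a set $F$ of $n$ nodes. We have $n\ge J\ge1$ and $nJ\ge m(s/2)^d\ge4L$, so $n\to\infty$.

For $S\subset F$, let $g(y)=\operatorname{dist}((y,s),F\setminus S)\wedge b^{-1}$. The region
$$\{(y,z):y\in(0,s)^{d-1},\ 0<z<s+g(y)\}$$
contains exactly the nodes $K_0\cup S$. It is the image of the cube under $(y,z)\mapsto(y,z+zg(y)/s)$. This map and its inverse are 4-Lipschitz, because $g$ is 1-Lipschitz and $0\le g\le s$. Compose it with a radial bi-Lipschitz map from the ball onto the cube. We obtain $K_0\cup S=K_f$, where $f\in\mathcal F(\kappa_d)$ for some $\kappa_d$ depending only on $d$, and $\lambda_f\ge s/2\ge\lambda$.

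Translations by vectors in $2s\mathbb Z^d$ give $M=\lfloor1/(2s)\rfloor^d$ disjoint copies of this construction in $\Omega$, and $\log M\ge L-\log L-C$.

*The alternatives.* Put
$$\Lambda=(1+\varepsilon^2)\sqrt{2L},\qquad\mu^2=\frac{\Lambda^2}{n(J+3/8)},\qquad\Lambda_K=\Lambda\vee\mu|K|^{1/2}.$$
For large $m$, $\Lambda^2\le4L$ and so $\mu\le1$. Let $Q_j$ be the law of the data when $S$ is a uniformly random subset of $F$, and the mean is $\mu$ on the $j$th copy of $K_0\cup S$ and zero elsewhere. With probability tending to one, $|S|\ge3n/8$, and the law given $S$ is then one of our alternatives. Thus $Q_j(T=0)\le\max_K\mathbb P_K(T=0)+o(1)$, uniformly in $j$ and $T$.

*The likelihood ratio.* Put $Y_v=\mu X_v-\mu^2/2$ and $\psi(y)=\log((1+e^y)/2)$. Within the $j$th copy,
$$\log W_j=\sum_{v\in K_0}Y_v+\sum_{v\in F}\psi(Y_v).$$
The $Y_v$ are independent under $Q_j$. On $K_0$ they have mean $\mu^2/2$ and variance $\mu^2$. On $F$ they have mean 0 and variance $\mu^2+\mu^4/4\le5\mu^2/4$. The function $\psi$ is 1-Lipschitz, and $\psi(y)\le y/2+y^2/8$. Therefore, under $Q_j$,
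$$\mathbb E\log W_j\le\frac{n\mu^2}2\Bigl(J+\frac5{16}\Bigr)\le\frac{\Lambda^2}2\Bigl(1-\frac1{22J}\Bigr),\qquad\operatorname{Var}\log W_j\le n\mu^2\Bigl(J+\frac54\Bigr)\le8L.$$

Take $C_d=880\sqrt d$. Then $J\le5\rho b=10\sqrt d\,\rho/r^*\le1/(88\varepsilon^2)$, so the mean is at most
$$(1+\varepsilon^2)^2(1-4\varepsilon^2)L\le(1-\varepsilon^2)L.$$
Since $d\ge2$, we have $\varepsilon^4L\to\infty$. With $\alpha=1/L$, it follows that $\log(\alpha M)\ge(1-\varepsilon^2/2)L$ for large $m$. Chebyshev's inequality gives $Q_j(W_j>\alpha M)\le32/(\varepsilon^4L)\to0$, and Lemma B.1 concludes. ∎

### B.5. Proof of Proposition 3

In both cases it suffices to establish (A.3).

(a) Choose $k$ with $2^k\asymp L^{1/d}$. By (2.2) and (2.3), $2^{-k}=o(\varepsilon^2)$ and $k+2^{k(d-1)}=o(\varepsilon^2L)$. By Lemma A.1, there are at most $s^{-d}e^{o(\varepsilon^2L)}$ $k$th pictures at scale $s$, and they do not depend on the nodes. The number $n$ of nodes in the gray cubes of a picture is binomial with mean at most $C2^{-k}ms^d$, where $C$ now also depends on the density. Hence $\mathbb E4^n\le\exp(C2^{-k}ms^d)$.

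If $\lambda/2<s<\kappa r^*$, then $ms^d=O(\log m)=O(L)$. The picture contributes at most $2^n$ groups, and $\mathbb E2^n\le e^{o(\varepsilon^2L)}$.

If $s\ge\kappa r^*$ and (2.1) holds, then by (1.1) and (A.2) one group suffices when $n\le u:=\varepsilon^2ms^d/C$. So the picture contributes at most $1+2^{-u}4^n$ groups. This quantity has expectation at most 2 for large $m$, because $2^{-k}=o(\varepsilon^2)$.

Summing over pictures and scales gives $\mathbb E[N\,\mathbf 1\{(2.1)\text{ holds}\}]\le e^{L+o(\varepsilon^2L)}$. By Markov's inequality, (A.3) holds with probability tending to one.

(b) By (A.1) and (2.1), each cluster is a run of at least $m\lambda/C$ consecutive nodes. For $n$ a power of 2, cut the range of ranks into intervals of length $\varepsilon^2n/2$. Group the runs with $n\le|K|<2n$ according to the intervals containing their first and last ranks. Two runs in one group differ in at most $\varepsilon^2n$ nodes, so these are $\varepsilon$-groups by (1.1). There are at most $C(m/n)\varepsilon^{-4}$ of them. Summing over $n$ gives $N\le C\lambda^{-1}\varepsilon^{-4}$, and (A.3) follows from (2.3). ∎
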